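\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sharp bounds for the speed of KPP fronts with a cutoff and the exact range of the Brunet-Derrida formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every KPP reaction term and every cutoff we bound the front speed from above and from below in terms of the lowest eigenvalue of a linear problem. The bounds have explicit constants, require no smoothness, and give the shift of the speed with a relative error that tends to zero uniformly over the KPP class as the shift becomes small. We deduce a necessary and sufficient condition for the Brunet-Derrida formula, and another for its usual error term. The formula fails for some concave, continuously differentiable reaction terms. For a family of such terms we find the laws that replace it, which involve zeros of Bessel and Airy functions.
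\end{abstract}

\maketitle

The invasion of an unstable state by a stable one is commonly modeled by the reaction diffusion equation
$$
u_t=u_{xx}+f(u).
$$
The classical theory \cite{Fisher,KPP,AW} treats reaction terms with
\begin{equation}
f(0)=f(1)=0,\qquad 0<f(u)\le u\quad\text{for } 0<u<1,
\label{kpp}
\end{equation}
and $f'(0)=1$. All of them produce a front of speed $2$.

To model a finite number of particles, Brunet and Derrida \cite{BD} replaced $f(u)$ by $f(u)\Theta(u-\epsilon)$, where $\Theta$ is the step function. They predicted that for small $\epsilon$ the speed becomes
\begin{equation}
c\approx 2-\frac{\pi^2}{L^2},\qquad L=|\ln\epsilon| .
\label{bd}
\end{equation}
Dumortier, Popovi\'c and Kaper \cite{DPK} proved this, with an error $O(L^{-3})$, for a family of smooth reaction terms. Benguria, Depassier and Loss \cite{BDL} obtained bounds for all $\epsilon$ from a variational principle. To describe them, attach to the speed an angle $\phi\in(0,\pi/2)$ and a length $\ell$ by
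\begin{equation}
c=2\sin\phi,\qquad \ell=2\phi\tan\phi .
\label{length}
\end{equation}
The length increases with $c$. Their upper bound is $\ell\le L$. It is exact for $f(u)=u$ and does not depend on the nonlinearity. Their lower bound comes from a fixed trial function, and in \cite{BDL2} they proved that the two bounds yield (\ref{bd}) under a power law condition on $u-f(u)$. Tisbury, Needham and Tzella \cite{TNT} proved that $c\to2$ for $C^1$ reaction terms, and derived corrections to (\ref{bd}) by matched asymptotics. Without a cutoff, Bouin and Henderson \cite{BH} found that logarithmic nonlinearities can change the tail of the front and the Bramson delay. These works leave open which KPP terms obey (\ref{bd}), and what the speed is for the others.

Here we answer both questions. Besides (\ref{kpp}) we assume only that $f$ is measurable and bounded away from zero on compact subsets of $(0,1)$. Put
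$$
s=\ln\frac1u,\qquad V(s)=1-\frac{f(u)}{u},\qquad
g(s)=\begin{cases}1-V(s)&\text{if } 0<s<L,\\ 0&\text{otherwise,}\end{cases}
$$
and define $c_0>0$ by the linear eigenvalue problem, of Birman-Schwinger type,
\begin{equation}
\frac{c_0^2}{4}=\sup_{0\ne\psi\in H^1(\mathbb R)}
\frac{\int g\psi^2\,ds}{\int(\psi'^2+\psi^2)\,ds}.
\label{lin}
\end{equation}
Let $\phi_0$ and $\ell_0$ correspond to $c_0$ as in (\ref{length}). Our main result is that, for every such $f$ and every $0<\epsilon<1$,
\begin{equation}
|\ell-\ell_0|\le \ln\Big(1+\min\Big\{\frac{\ell_0}{2},\,7(L-\ell_0)\Big\}\Big)
\label{main}
\end{equation}
and
\begin{equation}
e^{-2}(L-\ell_0)\le L-\ell\le e^{2}(L-\ell_0).
\label{main2}
\end{equation}
We have $\ell_0<L$ unless $f(u)=u$ almost everywhere on $(\epsilon,1)$. Hence (\ref{main2}) strictly improves the upper bound of \cite{BDL,BDL2} in every other case. In terms of $\delta=2-c_0$, inequality (\ref{main}) gives
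\begin{equation}
2-c=\delta+O\big(\delta^{3/2}|\ln\delta|\big)\qquad\text{as }\delta\to0,
\label{uniform}
\end{equation}
with a constant independent of $f$ and $\epsilon$. Neither the factor $1$ in front of the logarithm in (\ref{main}) nor the order of the error in (\ref{uniform}) can be improved.

These bounds determine the range of validity of (\ref{bd}). As $\epsilon\to0$,
\begin{align}
c=2-\frac{\pi^2}{L^2}+o(L^{-2})
&\iff |\ln\epsilon|\int_0^\epsilon\frac{u-f(u)}{u^2}\,du\to0,
\label{crit1}\\
c=2-\frac{\pi^2}{L^2}+O(L^{-3})
&\iff \int_0^1\frac{u-f(u)}{u^2}\,(\ln u)^2\,du<\infty .
\label{crit2}
\end{align}
In the variable $s$ the two conditions read $L\int_L^\infty V\,ds\to0$ and $\int_0^\infty s^2V\,ds<\infty$. In particular, the statement in \cite{BDL} that the nonlinearity contributes at order $L^{-3}$ needs a hypothesis beyond the KPP condition. If the first condition holds and the second does not, the next term is
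\begin{equation}
c=2-\frac{\pi^2}{L^2}-\frac{2+o(1)}{L}\int_0^L V(s)\sin^2\frac{\pi s}{L}\,ds .
\label{next}
\end{equation}

Beyond this range the constant $\pi$ changes. For $0\le A<\infty$,
\begin{equation}
L\int_L^\infty V\,ds\to A\quad\Longrightarrow\quad
c=2-\frac{j_\nu^2+o(1)}{L^2},\qquad \nu=\sqrt{A+\tfrac14},
\label{bessel}
\end{equation}
where $j_\nu$ is the first positive zero of the Bessel function $J_\nu$. Finally, the order of the shift can always be read off from $f$. If $L\ge1$ and $d$ is the largest length of an interval $I\subset[0,L]$ with $|I|\int_IV\,ds\le1$, then
\begin{equation}
\frac{1}{18\,d^2}\le 2-c\le\frac{48}{d^2}.
\label{order}
\end{equation}

We first prove the bounds, then deduce (\ref{crit1})--(\ref{order}), and end with examples. The method is to deform the phase plane equation into a Riccati equation and to control $\ell$ along the deformation. The derivative of the speed is computed by a Feynman-Hellmann argument, a device used for pushed fronts with a cutoff in \cite{BDH}. The analysis of the linear problem relies on standard tools: the Pr\"ufer angle, and an averaging length $d$ of the kind introduced by Otelbaev.

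As usual \cite{AW,BDL2}, a monotonic front $U(x-ct)$ is described by its slope $p=-U'$ as a function of $u$. This function is positive on $(0,1)$ and satisfies
$$
p\frac{dp}{du}-cp+f(u)\Theta(u-\epsilon)=0,\qquad p(0)=p(1)=0 .
$$
Differential equations are understood almost everywhere. For $u\le\epsilon$ we have $p=cu$. Writing $p=\frac c2u(1+w(s))$ and $\sigma=4/c^2$, we obtain the case $\theta=1$ of the problem
\begin{equation}
(1+\theta w)\,w'=w^2-1+\sigma g,\qquad w(0)=-1,\quad w(L)=1.
\label{family}
\end{equation}
We consider it for all $0\le\theta\le1$.

Let us check that (\ref{family}) determines $\sigma$. The map $w\mapsto z=w+\theta(w^2-1)/2$ is an increasing bijection of $[-1,1]$. Put $P_\theta(z)=w^2-1$ for $|z|\le1$ and $P_\theta(z)=0$ otherwise, and consider
\begin{equation}
z'=P_\theta(z)+\sigma g,\qquad z(0)=-1,\qquad\sigma\ge0 .
\label{zeq}
\end{equation}
The function $P$ is continuous in $(\theta,z)$ and takes values in $[-1,0]$. It obeys a one-sided Lipschitz condition, because $dP_\theta/dz=2w/(1+\theta w)\le2$. Hence (\ref{zeq}) has a unique solution and satisfies the comparison principle. The solution is continuous in $(\theta,\sigma)$ and nondecreasing in $\sigma$. Since
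$$
-L\le z(L)+1-\sigma\int g\,ds\le0,
$$
some $\sigma$ gives $z(L)=1$, and any such $\sigma$ satisfies $2\le\sigma\int g\le 2+L$.

For this solution $z\ge-1$ by comparison. Near a point $s>0$ where $|z|\ge1$ we have $z'>0$, so $-1<z<1$ on $(0,L)$. Thus $z$ yields a solution of (\ref{family}). If two values $\sigma_1<\sigma_2$ both gave $z(L)=1$, then $z_1\le z_2$. As $P_\theta$ is nondecreasing near $z=1$, we would get $(z_2-z_1)'>0$ near $s=L$, which is impossible. So $\sigma=\sigma(\theta)$ is unique, and by compactness it is continuous on $[0,1]$. Also $\sigma>1$, since otherwise $w=0$ would be a supersolution.

For $\theta<1$ the formula for $P_\theta$ on $[-1,1]$ extends smoothly to a larger interval. With this extension $z$ is continuously differentiable in $(\theta,\sigma)$, and the linearized equation gives $\partial z(L)/\partial\sigma>0$. By the implicit function theorem, $\sigma(\theta)$ is $C^1$ on $[0,1)$.

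At $\theta=0$, extend $w$ by $-1$ for $s<0$ and by $1$ for $s>L$. Then $w'=w^2-1+\sigma g$ on $\mathbb R$, and an integration by parts gives
$$
\int(\psi'^2+\psi^2-\sigma g\psi^2)\,ds=\int(\psi'+w\psi)^2\,ds .
$$
The right side vanishes for $\psi=\exp(-\int_0^sw)$. Therefore the supremum in (\ref{lin}) is attained and $\sigma(0)=4/c_0^2$.

For each $\theta$ write $\sigma=1+k^2$ with $k=\cot\phi_\theta$, and put $\ell_\theta=2\phi_\theta\tan\phi_\theta$. This length joins $\ell_0$ to $\ell_1=\ell$. The right side of (\ref{family}) equals $w^2+k^2-\sigma V$, and
$$
\int_{-1}^1\frac{1+\theta w}{w^2+k^2}\,dw=\frac2k\arctan\frac1k=\ell_\theta .
$$
Dividing (\ref{family}) by $w^2+k^2$ and integrating, we find
\begin{equation}
D_\theta:=L-\ell_\theta=\int_0^L\frac{\sigma V}{w^2+k^2}\,ds .
\label{defect}
\end{equation}
Thus $D_\theta\ge0$, with equality only if $V=0$ almost everywhere on $(0,L)$.

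The central step is the estimate
\begin{equation}
\Big|\frac{d\ell_\theta}{d\theta}\Big|\le
\ln\Big(1+\min\Big\{\frac{\ell_\theta}{\pi},\,2D_\theta\Big\}\Big),
\qquad 0\le\theta<1 .
\label{key}
\end{equation}
To prove it, fix $\theta<1$ and introduce $\tau=\int_0^s ds'/(1+\theta w)$, which ranges over an interval $[0,T]$. Set $w=-1$ for $\tau<0$, $w=1$ for $\tau>T$, and $g=0$ on both half lines. With a dot for $d/d\tau$, we have on the whole line
$$
\dot w=w^2+k^2-\sigma(1-g).
$$
Define
$$
m(\tau)=\exp\Big(-2\int_0^\tau w\,d\tau'\Big),\qquad d\mu=\sigma(1-g)\,m\,d\tau .
$$
The weight $m$ decays exponentially at both ends. The measure $\mu$ is positive by the KPP condition. For any $\Phi\in C^1[-1,1]$, integrating the derivative of $m\Phi(w)$ over $\mathbb R$ gives
\begin{equation}
\int m\,\big[(w^2+k^2)\Phi'(w)-2w\Phi(w)\big]\,d\tau=\int\Phi'(w)\,d\mu .
\label{identity}
\end{equation}

We use five choices of $\Phi$. The choices $1$, $w^2+k^2$ and $w$ give
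\begin{equation}
\int mw\,d\tau=0,\qquad\int w\,d\mu=0,\qquad\int m(k^2-w^2)\,d\tau=\int d\mu .
\label{three}
\end{equation}
Next let
$$
\Lambda(w)=\frac12\ln\frac{1+k^2}{w^2+k^2},\qquad \Phi=\frac12(w^2+k^2)(1+2\Lambda).
$$
Then $\Phi'=2w\Lambda$, and the bracket in (\ref{identity}) equals $-w(w^2+k^2)$. By (\ref{three}),
\begin{equation}
\int mw^3\,d\tau=-2\int w\Lambda(w)\,d\mu .
\label{cubic}
\end{equation}
The last choice is
$$
\Phi=\frac{\sigma}{2k^3}(w^2+k^2)\arctan\frac wk+\frac{1-k^2}{2k^2}\,w,
\qquad
\Phi'=K(w):=\frac1{k^2}+\frac{\sigma w}{k^3}\arctan\frac wk ,
$$
for which the bracket equals $1+w^2$. The function $K$ is even, and on $(0,1]$
$$
\frac{d}{dw}\frac{K(w)}{w}=\frac{w^2-1}{w^2(w^2+k^2)}\le0 .
$$
Hence $K(w)\ge K(1)|w|$, and
\begin{equation}
N:=\int m(1+w^2)\,d\tau\ge K(1)\,Z,\qquad Z:=\int|w|\,d\mu>0 .
\label{norm}
\end{equation}

Now differentiate (\ref{zeq}) with respect to $\theta$ at fixed $s$, with $\sigma=\sigma(\theta)$. The derivative $\zeta$ of $z$ vanishes at $s=0$ and $s=L$, and it equals $(1+\theta w)\partial_\theta w+(w^2-1)/2$. It follows that
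$$
\dot\zeta=2w\zeta+w(1-w^2)+\frac{d\sigma}{d\theta}\,g\,(1+\theta w).
$$
Multiplying by $m$ and integrating over $[0,T]$, we get
$$
0=\int mw(1-w^2)\,d\tau+\frac{d\ln\sigma}{d\theta}\int\sigma g\,m\,(1+\theta w)\,d\tau .
$$
Both integrands vanish outside $[0,T]$, so the integrals may be taken over $\mathbb R$. Since $\sigma gm\,d\tau=\sigma m\,d\tau-d\mu$, the relations (\ref{three}) show that the second integral is $N$ and the first is $-\int mw^3d\tau$. Moreover, from $\sigma=1/\sin^2\phi_\theta$,
$$
\frac{d\ell_\theta}{d\ln\sigma}=-\frac1{k^2}-\frac{\sigma\phi_\theta}{k^3}=-K(1).
$$
Together with (\ref{cubic}) this gives the exact formula
\begin{equation}
\frac{d\ell_\theta}{d\theta}=\frac{2K(1)}{N}\int w\Lambda(w)\,d\mu .
\label{exact}
\end{equation}

Because $\int w\,d\mu=0$, the two measures $(2/Z)\max(\pm w,0)\,d\mu$ have total mass one. Denote their averages by $\langle\cdot\rangle_\pm$. From (\ref{norm}), (\ref{exact}) and $\Lambda\ge0$ we obtain
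$$
\Big|\frac{d\ell_\theta}{d\theta}\Big|\le
\big|\langle\Lambda\rangle_+-\langle\Lambda\rangle_-\big|
\le\max_\pm\,\langle\Lambda\rangle_\pm .
$$
We bound these averages in two ways. First, $\Lambda\le\Lambda(0)=\ln\sec\phi_\theta$, and
$$
\sec\phi_\theta-1=\tan\phi_\theta\,\tan(\phi_\theta/2)\le\frac{2\phi_\theta}{\pi}\tan\phi_\theta=\frac{\ell_\theta}{\pi}.
$$
This is the first half of (\ref{key}). Second, $\Lambda\le\ln(1/|w|)$, so Jensen's inequality gives
$$
\langle\Lambda\rangle_\pm\le\ln\big\langle|w|^{-1}\big\rangle_\pm
\le\ln\Big(1+\frac2Z\int(1-|w|)\,d\mu\Big).
$$
The function $E=m(w^2+k^2)$ vanishes at $\pm\infty$ and satisfies $dE=-2w\,d\mu$. Its total variation is $2Z$, so $E\le Z$. The factor $1-|w|$ vanishes outside $[0,T]$ and is at most $1+\theta w$. By (\ref{defect}),
$$
\int(1-|w|)\,d\mu\le\int_0^L E\,\frac{\sigma V}{w^2+k^2}\,ds\le Z D_\theta .
$$
This completes the proof of (\ref{key}).

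It remains to integrate in $\theta$. Since $\ln(1+a)\le a$, Gronwall's inequality and continuity at $\theta=1$ give
\begin{equation}
e^{-\theta/\pi}\ell_0\le\ell_\theta\le e^{\theta/\pi}\ell_0,\qquad
e^{-2\theta}D_0\le D_\theta\le e^{2\theta}D_0 .
\label{gronwall}
\end{equation}
The second pair of inequalities contains (\ref{main2}). Insert the two upper bounds in (\ref{key}), integrate, and use the concavity of the logarithm. The result is
$$
|\ell-\ell_0|\le\ln\Big(1+\min\big\{(e^{1/\pi}-1)\ell_0,\ (e^2-1)D_0\big\}\Big),
$$
which implies (\ref{main}). For small $k$ we have $\ell=\pi/k-2+O(k^2)$ and $c=2-k^2+O(k^4)$, so
\begin{equation}
c=2-\frac{\pi^2}{(\ell+2)^2}+O(\ell^{-4})\qquad\text{as }\ell\to\infty .
\label{expand}
\end{equation}
The same relation holds between $c_0$ and $\ell_0$, and (\ref{uniform}) follows.

To see that the logarithm is needed, take $n$ large, $L=n^2$ and $s_1=n\ln n$. Let $V=n^{-2}$ on $(0,s_1)$ and $V=0$ afterwards. For $\theta=0$ or $1$, put $a=-w(s_1)$. Integrating (\ref{family}) over $(s_1,L)$ gives
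$$
\ell_\theta=L-s_1+\int_a^1\frac{1-\theta v}{v^2+k^2}\,dv .
$$
In particular $\pi/k\ge\ell_\theta\ge L-s_1$, so $k=O(n^{-2})$. On $(0,s_1)$ the equation is $(1+\theta w)w'=w^2-b^2$, where $b^2=\sigma n^{-2}-k^2$ and hence $1/b=n+O(1/n)$. There $w\le-b$ and $w'\ge w^2-b^2$. By comparison $b\le a\le b\coth(bs_1)$, so $1/a=n+O(1/n)$. Consequently
$$
\ell_\theta=L-n\ln n+n-1-\theta\ln n+O(1/n).
$$
Both sides of (\ref{main}) are therefore asymptotic to $\ln n$. By (\ref{expand}), $c_0-c$ is of exact order $L^{-3}\ln L$, which is the order $\delta^{3/2}|\ln\delta|$ in (\ref{uniform}).

We turn to the criteria (\ref{crit1}) and (\ref{crit2}), with $f$ fixed and $L\to\infty$. By (\ref{expand}), their left sides are equivalent to $D_1=o(L)$ and $D_1=O(1)$ respectively. By (\ref{main2}) we may replace $D_1$ by $D_0$. So take $\theta=0$, and note from (\ref{lin}) that $\sigma$ is nonincreasing in $L$, hence bounded for $L\ge1$. Put
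$$
w=-k\cot(ky),\quad 0<ky<\pi,\qquad S=\frac{\sin ky}{k}=\frac1{\sqrt{w^2+k^2}} .
$$
Then $y'=1-\sigma VS^2$ and $D_0=\int_0^L\sigma VS^2ds$. With $y_0=k^{-1}\arctan k\in(0,1)$, the boundary conditions give
\begin{equation}
y(s)=y_0+s-\int_0^s\sigma VS^2,\qquad
\frac\pi k-y(s)=y_0+L-s-\int_s^L\sigma VS^2 .
\label{prufer}
\end{equation}
In particular $S\le1+\min(s,L-s)$, and so
\begin{equation}
D_0\le\sigma\int_0^L(1+s)^2V\,ds .
\label{Dup}
\end{equation}
This proves that the condition in (\ref{crit2}) is sufficient. It does the same for (\ref{crit1}), because under that condition
$$
\int_0^Ls^2V\,ds\le\int_0^L2s\Big(\int_s^\infty V\Big)ds=o(L).
$$

Conversely, suppose that $D_0=o(L)$, so that $kL\to\pi$. For large $L$ and $2D_0\le s\le L/3$, equation (\ref{prufer}) gives $s/2\le y\le\pi/(2k)$. Hence $S\ge s/\pi$ there, and
\begin{equation}
D_0\ge\frac1{\pi^2}\int_{2D_0}^{L/3}s^2V\,ds .
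\label{Dlow}
\end{equation}
If $D_0$ is bounded, it follows that $\int_0^\infty s^2V\,ds<\infty$. In any case, taking $L=6r$ in (\ref{Dlow}) gives $\int_r^{2r}V\,ds=o(1/r)$. Summing over dyadic intervals, we get $\int_r^\infty V\,ds=o(1/r)$. Both criteria are proved.

For (\ref{next}), assume that the first condition holds and the second fails. Then $\int_0^s\sigma VS^2=o(s)$ as $s\to\infty$, uniformly in $L\ge s$. For $s\ge L/2$ we also have
$$
\int_s^L\sigma VS^2\le\sigma(1+L-s)^2\int_{L/2}^\infty V=o(1)\,(1+L-s).
$$
Let $S_*=(L/\pi)\sin(\pi s/L)$. Use the first formula in (\ref{prufer}) for $s\le L/2$ and the second for $s\ge L/2$. They show that $S/S_*\to1$ uniformly as $\min(s,L-s)\to\infty$. For fixed $R$, the region $\min(s,L-s)\le R$ contributes a bounded amount both to $D_0$ and to $\int_0^LVS_*^2\,ds$. The latter integral tends to infinity, since $S_*\ge2s/\pi$ on $(0,L/2)$. As $\sigma\to1$, we conclude that $D_0\sim\int_0^LVS_*^2\,ds$.

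Inequality (\ref{main}) now gives $D_1=D_0+O(\ln D_0)\sim D_0$. By (\ref{expand}), $2-\pi^2/L^2-c\sim2\pi^2D_1/L^3$, which is (\ref{next}).

For the remaining results we write (\ref{lin}) as
\begin{equation}
\cos^2\phi_0=1-\frac{c_0^2}4=\min_\psi\frac{\int[\psi'^2+(1-g)\psi^2]\,ds}{\int(\psi'^2+\psi^2)\,ds}.
\label{rayleigh}
\end{equation}
To prove (\ref{order}), note that $d\ge1$ when $L\ge1$. One arch of a sine, placed on an interval that realizes $d$, gives $\cos^2\phi_0\le(\pi^2+2)/d^2<12/d^2$.

In the other direction, every interval $I\subset\mathbb R$ of length $2d$ satisfies $\int_I(1-g)\ge1/(2d)$. Indeed, either its part inside $[0,L]$ is longer than $d$, or its part outside has length at least $1$. For $s,s'\in I$ we have $\psi(s)^2\le2\psi(s')^2+4d\int_I\psi'^2$. Average over $s'$ with weight $1-g$ and integrate over $s$ to get
$$
\int_I\psi^2\le8d^2\int_I[\psi'^2+(1-g)\psi^2].
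$$
Summing over a partition of the line yields $\cos^2\phi_0\ge1/(1+8d^2)\ge1/(9d^2)$.

As $\ell$ grows, $\cos\phi$ decreases while $\ell\cos\phi=2\phi\sin\phi$ increases. Hence (\ref{gronwall}) shows that $\cos^2\phi$ and $\cos^2\phi_0$ differ by a factor of at most $e^{2/\pi}<2$. Since $\cos^2\phi\le2-c\le2\cos^2\phi$, we obtain (\ref{order}).

Precise constants come from rescaling (\ref{rayleigh}). Let $s=s_L\pm h\xi$, where $h\to\infty$ as $L\to\infty$, and put $W_L(\xi)=h^2(1-g(s))$. Suppose that there are an open interval $\Omega$ and a continuous function $W$ on it such that

(a) $\int W_L\eta\to\int W\eta$ for every continuous $\eta$ with compact support in $\Omega$;

(b) $W_L=h^2$ outside $\Omega$, and $W_L\ge\min(|\xi|,h^2)$ for $|\xi|\ge1$.

\noindent Let $\lambda$ be the lowest Dirichlet eigenvalue of $-d^2/d\xi^2+W$ on $\Omega$. We claim that
\begin{equation}
h^2(2-c)\to\lambda .
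\label{scaling}
\end{equation}
By (\ref{uniform}) it is enough to show that
$$
\lambda_L:=h^2\cos^2\phi_0=\min_\chi\frac{\int(\chi'^2+W_L\chi^2)\,d\xi}{\int(\chi^2+h^{-2}\chi'^2)\,d\xi}
$$
tends to $\lambda$. Trial functions in $C_c^\infty(\Omega)$ and (a) give $\limsup\lambda_L\le\lambda$.

For the lower limit, normalize the minimizers so that the denominator is $1$. They are bounded in $H^1(\mathbb R)$, and by (b) their mass does not escape to infinity. Along a subsequence realizing $\liminf\lambda_L$, they converge weakly in $H^1$, locally uniformly, and in $L^2$. The limit $\chi$ has $\int\chi^2=1$, and by (b) it vanishes outside $\Omega$. For any $\eta$ as in (a) with $0\le\eta\le1$, we get $\liminf\lambda_L\ge\int(\chi'^2+\eta W\chi^2)$. Letting $\eta$ increase to $1$ on $\Omega$ gives $\liminf\lambda_L\ge\lambda$, which proves (\ref{scaling}).

Under the hypothesis of (\ref{bessel}), take $s=L\xi$ and $\Omega=(0,1)$. Condition (b) is immediate. For $0<\xi_1<\xi_2<1$ we have $\int_{\xi_1}^{\xi_2}W_L\,d\xi\to A/\xi_1-A/\xi_2$, so (a) holds with $W=A/\xi^2$. The ground state is $\sqrt\xi\,J_\nu(j_\nu\xi)$, with $\lambda=j_\nu^2$. This proves (\ref{bessel}).

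Our first example is $f(u)=u-u^{1+\alpha}$ with $\alpha>0$, which includes the Fisher term and the cubic term of \cite{BD}. Here $V=e^{-\alpha s}$, and (\ref{crit2}) recovers the known error $O(L^{-3})$. The optimizer in (\ref{lin}) solves
$$
\psi''+(k^2-\sigma e^{-\alpha s})\psi=0,\qquad\psi'(0)=\psi(0),\quad\psi'(L)=-\psi(L).
$$
It is a combination of the modified Bessel functions $I_{\pm2ik/\alpha}\big(2\sqrt\sigma\,e^{-\alpha s/2}/\alpha\big)$, so $c_0$ is the root of an explicit equation. The upper bound from (\ref{main2}) lies below that of \cite{BDL} for every $\epsilon$. We do not claim that our lower bound is the better one at every $\epsilon$ in this smooth case.

Our second example is the family studied without a cutoff in \cite{BH},
$$
f(u)=u\left[1-\frac{A}{\big(A^{1/\beta}+\ln(1/u)\big)^{\beta}}\right],\qquad A,\beta>0 .
$$
Now $V=A(A^{1/\beta}+s)^{-\beta}$ is convex and decreasing, and $f'(u)=1-V+V'$. Thus $f$ is a concave KPP term in $C^1[0,1]$ with $f'(0)=1$. For $\beta\ge2$, equations (\ref{crit2}), (\ref{next}) and (\ref{bessel}) give
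$$
2-c=\begin{cases}
\pi^2L^{-2}+O(L^{-3}),&\beta>3,\\[3pt]
\pi^2L^{-2}+(2\pi^2A+o(1))\,L^{-3}\ln L,&\beta=3,\\[3pt]
\pi^2L^{-2}+\Big(2A\int_0^1\xi^{-\beta}\sin^2(\pi\xi)\,d\xi+o(1)\Big)L^{-\beta},&2<\beta<3,\\[3pt]
(j_\nu^2+o(1))\,L^{-2},&\beta=2 .
\end{cases}
$$
For instance, when $A=\beta=2$ we have $\nu=3/2$, and $j_\nu=4.49\ldots$ is the first positive root of $\tan j=j$. The shift is then asymptotically more than twice the Brunet-Derrida value. The threshold $\beta=2$ and the potential $A/\xi^2$ are the ones that Bouin and Henderson found for the Bramson delay.

For $0<\beta<2$, put $M=1-V(L)$. The reaction term $f/M$ is at most $u$ on $[\epsilon,1]$, which is all that (\ref{main}) uses, and its speed is $c/\sqrt M$. We apply (\ref{scaling}) to it, with $\Omega=(0,\infty)$ and
$$
s=L-h\xi,\qquad h=|V'(L)|^{-1/3}\sim(\beta A)^{-1/3}L^{(\beta+1)/3}=o(L).
$$
For $0<\xi<L/h$ we have $W_L=h^2[V(L-h\xi)-V(L)]/M$, and $W_L=h^2$ elsewhere. On that interval $W_L\ge\xi$ by convexity, and $W_L\to\xi$ locally uniformly. So (a) and (b) hold with $W=\xi$, and $\lambda=|a_1|$, where $a_1=-2.338\ldots$ is the first zero of the Airy function. Hence
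$$
c=2\sqrt{\frac{f(\epsilon)}{\epsilon}}-\big(|a_1|+o(1)\big)\frac{(\beta A)^{2/3}}{L^{2(\beta+1)/3}},\qquad 0<\beta<2 .
$$
In particular $2-c\sim AL^{-\beta}$, which is of larger order than (\ref{bd}) predicts.

To conclude, the speed of a KPP front with a cutoff is governed by the linear eigenvalue (\ref{lin}), for all reaction terms and all cutoffs. The lengths attached to the two problems differ by at most a logarithm, whose coefficient is sharp. The Brunet-Derrida formula holds exactly under the condition in (\ref{crit1}), and its error is $O(|\ln\epsilon|^{-3})$ exactly under the condition in (\ref{crit2}).

\begin{thebibliography}{99}

\bibitem{Fisher} R. A. Fisher, Ann. Eugenics {\bf 7}, 355 (1937).

\bibitem{KPP} A. N. Kolmogorov, I. G. Petrovskii and N. S. Piskunov, Bull. Univ. Moscow, Ser. Int. A {\bf 1}, 1 (1937).

\bibitem{AW} D. G. Aronson and H. F. Weinberger, Adv. Math. {\bf 30}, 33 (1978).

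\bibitem{BD} E. Brunet and B. Derrida, Phys. Rev. E {\bf 56}, 2597 (1997).

\bibitem{DPK} F. Dumortier, N. Popovi\'c and T. J. Kaper, Nonlinearity {\bf 20}, 855 (2007).

\bibitem{BDL} R. D. Benguria, M. C. Depassier and M. Loss, {\it Validity of the Brunet-Derrida formula for the speed of pulled fronts with a cutoff}, arXiv:0706.3671.

\bibitem{BDL2} R. D. Benguria, M. C. Depassier and M. Loss, {\it Rigorous results for the speed of Kolmogorov--Petrovskii--Piscounov fronts with a cutoff}, arXiv:1010.3044.

\bibitem{TNT} A. D. O. Tisbury, D. J. Needham and A. Tzella, {\it The evolution of travelling waves in a KPP reaction-diffusion model with cut-off reaction rate. I. Permanent form travelling waves}, arXiv:1805.01878.

\bibitem{BH} E. Bouin and C. Henderson, {\it The Bramson delay in a Fisher-KPP equation with log-singular non-linearity}, arXiv:2009.00698.

\bibitem{BDH} R. D. Benguria, M. C. Depassier and V. Haikala, {\it The effect of a cutoff on pushed and bistable fronts of the reaction diffusion equation}, arXiv:nlin/0703064.

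\end{thebibliography}

\end{document}
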